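\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\tu}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

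\title{Fusion rules for arbitrary $G$-extensions of finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bischoff and Jones computed the fusion rules of a spherical $G$-extension of a
complex fusion category $\cC$ from the action of $G$ on the center $\cZ(\cC)$.
We solve the same problem for every $G$-extension of every finite tensor
category, in any characteristic and with no pivotal structure. For fusion
categories, the square of each fusion coefficient is the rank of an explicit
idempotent matrix. We also give a closed formula for the tensor product in all
permutation crossed extensions of modular categories, which need not be
semisimple.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Graded extensions of tensor categories describe the defects of a topological
phase with symmetry and the twisted sectors of a conformal field theory. By the
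theory of Etingof, Nikshych and Ostrik \cite{ENO10}, a $G$-extension $\cD$ of
$\cC$ is built from a categorical action of $G$ on the center $\cZ(\cC)$, and its
fusion rules depend only on this action. It is therefore natural to ask for a
formula for them in terms of the action.

Bischoff and Jones \cite{BJ} gave such a formula for complex fusion categories,
provided that $\cD$ is spherical. They study two products, composition and
convolution, on the morphisms between the canonical Lagrangian algebra
$L\in\cZ(\cC)$ and its translates $gL$. The hypothesis is essential to their
method. Without it the same computation returns traces of pivotal operators in
place of multiplicities \cite[Remark 3.5]{BJ}. There is now an obstruction theory
for extending spherical structures \cite{CJN+}, but to our knowledge it is still
open whether every fusion category is pivotal (see \cite{LR} for a recent
discussion). The method also needs semisimplicity, since it finds the simple
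objects as idempotents.

In this paper we remove the assumptions of sphericality, semisimplicity and
characteristic zero. The idea is to compute the \emph{squares} of the fusion
coefficients. Regard $gL\ot L$ as a $(gL,L)$-bimodule in $\cZ(\cC)$. We show that
its simple quotients $Q_X$ are indexed by the simple objects $X$ of $\cD_g$, and
that
\[
 [X\ot Y:Z]^2=\big[\,g(Q_Y)\ot_{gL}Q_X:Q_Z\,\big],
\]
where brackets denote composition multiplicities (\textbf{Theorem~\ref{main}}).
For a fusion category this becomes linear algebra. The $Q_X$ are cut out by the
convolution idempotents, and three such idempotents together define a projection
on $\Hom(\tu,ghL\ot gL\ot L)$ whose rank is $(N_{XY}^Z)^2$
(\textbf{Corollary~\ref{rank}}). No dimensions or normalizations enter.

We then turn to crossed extensions of $\cB^{\bt n}$ for a modular category $\cB$
and a group $G$ permuting the factors. In \cite[Theorem 4.5]{BJ} the fusion rules
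are found when $\cB$ is semisimple, $G$ is generated by an $n$-cycle, and the
extension is spherical. Other permutations are treated for semisimple $\cB$ by the
modular functor of Barmeier and Schweigert \cite{BS} and by the algorithm of
Delaney \cite{Del}. Verlinde formulas for crossed extensions of braided fusion
categories appear in \cite{DM,AD}. For vertex operator algebras, Gui \cite{Gui}
identified permutation-twisted conformal blocks with conformal blocks on branched
covers, and deduced the fusion rules in the rational case. We prove a closed
formula for every $G$ and every modular $\cB$, semisimple or not
(\textbf{Theorem~\ref{perm}}). It determines tensor products up to isomorphism, and
not only their composition factors. Each handle of the branched cover contributes
one copy of Lyubashenko's coend. We do not know of an earlier formula for the fusion
rules of nonsemisimple permutation extensions.

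Several ingredients are due to others. The use of $L$, its translates and the
convolution idempotents comes from \cite{BJ}, which builds on \cite{GNN}. The
description of Lagrangian algebras as ends is Shimizu's theory of adjoint algebras
\cite{Shi17,Shi20}; see also \cite{BM,SY}. For $g=1$,
Proposition~\ref{equiv} is known, and it rests on a lemma of Lyubashenko
\cite{Lyu}. In Section~\ref{sec:perm}, bare defects and the reduction to
transpositions follow \cite{BBCW,Del}, and the role of the twist goes back to
\cite{BFRS}. Proposition~\ref{bare} adapts the principle that braided module
categories over a nondegenerate category are trivial \cite{DN21,BJSS}.

Section~\ref{sec:prelim} fixes conventions and states the results that we quote.
Section~\ref{sec:main} proves the general formula and turns it into an algorithm.
Section~\ref{sec:perm}, which is logically independent of Section~\ref{sec:main},
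treats permutation extensions.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\kk$ and follow \cite{EGNO} for finite
tensor categories. We suppress associators and the coherence isomorphisms of
monoidal functors and of group actions. The left dual of $X$ is $X^*$ and the right
dual is ${}^*X$. For simple objects we put $N_{XY}^Z=[X\ot Y:Z]$. The simple objects
of a Deligne product are the products of simple objects, and
$[U\bt U':Z\bt Z']=[U:Z]\,[U':Z']$.

\subsection{The canonical Lagrangian algebra}

An object $P\in\cZ(\cC)$ carries a half-braiding
$\sigma_{P,U}\colon P\ot U\to U\ot P$. Let $R$ be the right adjoint of the
forgetful functor $\cZ(\cC)\to\cC$, which we omit from the notation, and let
$\eps_W\colon R(W)\to W$ be the counit. Then $L=R(\tu)$ is an algebra in $\cZ(\cC)$
and $\eps:=\eps_\tu$ is a morphism of algebras in $\cC$. Each $R(W)$ is a right
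$L$-module. We use two standard facts.

\begin{enumerate}
\item[(L1)] The functor $R\colon\cC\to\cZ(\cC)_L$ is an equivalence
\cite[Proposition 6.1]{BN}. It is an equivalence of left $\cZ(\cC)$-module
categories, by the isomorphism $P\ot R(W)\to R(P\ot W)$ adjoint to $1\ot\eps_W$.
Its left adjoint is $-\ot_L\tu$, formed in $\cC$, so $\eps_W$ induces an
isomorphism $R(W)\ot_L\tu\cong W$.
\item[(L2)] The maps $\pi_U=(1\ot\eps)\sigma_{L,U}\colon L\ot U\to U$ make each
$U\in\cC$ an $L$-module, and $f\mapsto\pi\circ(f\ot1)$ is a bijection
$\Hom_\cC(V,L)\to\Nat(V\ot-,\id_\cC)$ for all $V\in\cC$ \cite[Section 3]{Shi17}.
\end{enumerate}
By duality, (L2) also identifies morphisms $V\to U\ot L$ with natural
transformations $V\ot-\to U\ot-$. Hence the half-braiding of $L$ is determined by
the identity
\begin{equation}\label{halfpi}
 (1_U\ot\pi_X)(\sigma_{L,U}\ot1_X)=\pi_{U\ot X}.
\end{equation}

\subsection{Extension theory}

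Let $G$ be a finite group. A \emph{$G$-extension} of $\cC$ is a faithfully graded
finite tensor category $\cD=\bigoplus_g\cD_g$ with $\cD_1=\cC$. Each $\cD_g$ is an
invertible $\cC$-bimodule category, so $P\mapsto P\ot-$ and $P\mapsto-\ot P$ are
equivalences from $\cZ(\cC)$ to the right exact bimodule endofunctors of $\cD_g$
\cite{ENO10,DN21}. The \emph{action of $G$ on $\cZ(\cC)$} is defined by
isomorphisms of bimodule functors
\[
 \sigma_{P,X}\colon gP\ot X\longrightarrow X\ot P\qquad(X\in\cD_g),
\]
natural in $P$. For $g=1$ these are the half-braidings. The coherence isomorphisms
of the action are defined by requiring
\begin{equation}\label{sigma}
 \sigma_{P\ot P',X}=(\sigma_{P,X}\ot1)(1\ot\sigma_{P',X}),\qquad
 \sigma_{P,X\ot Y}=(1\ot\sigma_{P,Y})(\sigma_{hP,X}\ot1)
\end{equation}
for $X\in\cD_g$ and $Y\in\cD_h$. Up to the convention $g\leftrightarrow g^{-1}$,
this is the action used in \cite{GNN,BJ}.

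\subsection{Modular categories and crossed extensions}

A braided finite tensor category $\cB$ is \emph{nondegenerate} if every object
that centralizes $\cB$ is a multiple of $\tu$. For $U\in\cB$ let
$U^+=(U,c_{U,-})$ and $U^-=(U,c_{-,U}^{-1})$ be its two lifts to $\cZ(\cB)$. By
\cite[Theorem 1.1]{Shi19}, $\cB$ is nondegenerate if and only if
$U\bt W\mapsto U^-\ot W^+$ is an equivalence $\cB\bt\cB\to\cZ(\cB)$. In particular
Deligne products of nondegenerate categories are nondegenerate. We call $\cB$
\emph{modular} if it is nondegenerate and has a ribbon twist:
\[
 \theta_{V\ot W}=c_{W,V}c_{V,W}(\theta_V\ot\theta_W),\qquad
 \theta_{V^*}=\theta_V^*.
\]
Semisimplicity is not assumed.

In a $G$-crossed braided extension $\cD$ of a braided category $\cC$ there are
natural isomorphisms $c_{X,Y}\colon X\ot Y\to g(Y)\ot X$ for $X\in\cD_g$. We only
use those with $X\in\cC$ or $Y\in\cC$. They extend the braiding of $\cC$ and
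satisfy the hexagon identities
\[
 c_{X,Y\ot Y'}=(1\ot c_{X,Y'})(c_{X,Y}\ot1),\qquad
 c_{X\ot X',Y}=(c_{X,h(Y)}\ot1)(1\ot c_{X',Y})\quad(X'\in\cD_h).
\]

\begin{thm}[\cite{ENO10,DN13,DN21}]\label{class}
Let $\operatorname{char}\kk=0$, and let $G$ act on a nondegenerate $\cC$ by braided
autoequivalences. There is a class $o_4\in H^4(G,\kk^\times)$, compatible with
pullback, which vanishes if and only if the action is induced by a $G$-crossed
braided extension. Two extensions inducing this action become equivalent after one
of them is twisted by a normalized $3$-cocycle on $G$.
\end{thm}

This combines the classification of crossed extensions by monoidal $2$-functors to
the Picard $2$-group \cite{DN21} with the identification of the Picard group with
the braided autoequivalences \cite{DN13}. On automorphisms of the unit, that
identification is the double braiding with an invertible object, which is bijective
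by nondegeneracy. Twisting by a normalized cocycle changes neither the tensor
product functor nor the isomorphisms $c_{X,Y}$ that we use.

\section{Fusion rules from bimodules over the Lagrangian algebra}\label{sec:main}

In this section $\cC$ is any finite tensor category, $\cD$ is any $G$-extension,
and $\kk$ has any characteristic. Let $\cM_g$ be the category of
$(gL,L)$-bimodules in $\cZ(\cC)$. The action of $G$ and the relative tensor product
give functors
\[
 \cM_g\times\cM_h\to\cM_{gh},\qquad(Q,Q')\mapsto g(Q')\ot_{gL}Q.
\]
All of this is defined by $\cZ(\cC)$, $L$ and the action alone. We first describe
it in terms of $\cD$.

\subsection{The bimodule categories}

For $X\in\cD_g$ put
\[
 \pi_X=(1\ot\eps)\sigma_{L,X}\colon gL\ot X\to X.
\]
By \eqref{sigma}, this makes $X$ a left $gL$-module in $\cD$.

\begin{lem}\label{end}
The canonical Lagrangian algebra $E$ of $\cD$ is isomorphic to $\prod_g gL$ as an
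algebra in $\cD$. Its action \textup{(L2)} on $X\in\cD_g$ is the projection to $gL$
followed by $\pi_X$.
\end{lem}

\begin{proof}
Write $\pi^E$ for the action of $E$. By (L2), $E$ is a product of algebras $E_g$,
where $E_g$ represents $V\mapsto\Nat(V\ot-,\id_{\cD_g})$. This functor vanishes on
objects of nontrivial degree, so $E_g\in\cC$. By \eqref{halfpi}, for $U\in\cD_g$
the half-braiding of $E$ restricts to isomorphisms
\[
 E_{gh}\ot U\longrightarrow U\ot E_h.
\]
Taking $U\in\cC$ makes each $E_h$ an algebra in $\cZ(\cC)$. The algebra $E_1$
satisfies (L2) and \eqref{halfpi} for $\cC$. Hence $E_1=L$, and $\pi^E_\tu$
restricts to $\eps$.

Now take $h=1$. The isomorphisms $E_g\ot X\to X\ot L$, for $X\in\cD_g$, form an
isomorphism of bimodule functors by the half-braiding axiom. So there is a unique
isomorphism $E_g\cong gL$ in $\cZ(\cC)$ that carries them to $\sigma_{L,X}$. It is an
isomorphism of algebras, because the multiplication and unit of $E$ commute with the
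half-braiding and $P\mapsto P\ot-$ is faithful. Finally
$\pi^E_X=(1\ot\pi^E_\tu)\sigma_{E,X}$, which restricts to $\pi_X$.
\end{proof}

For $X\in\cD_g$ and $X'\in\cD_{g^{-1}}$, the object $X\ot X'\in\cC$ is a left
$gL$-module by $\pi_X\ot1$. Thus (L1) gives an object
\[
 Q(X,X'):=R(X\ot X')\in\cM_g.
\]

\begin{prop}\label{equiv}
The functor $X\bt X'\mapsto Q(X,X')$ is an equivalence
$\cD_g\bt\cD_{g^{-1}}\to\cM_g$.
\end{prop}

\begin{proof}
We first recall why $\cD\bt\cD$ is the category of left $E$-modules in $\cD$. The
tensor product $T\colon\cD\bt\cD\to\cD$ is exact and faithful, and it commutes with
the right action of $\cD$. By Beck's theorem it identifies $\cD\bt\cD$ with the
modules over a monad on $\cD$. This is a monad of right $\cD$-module functors, so it
has the form $A\ot-$ for an algebra $A$.

Evaluation on the free module $A$ shows that the action of $A$ identifies
$\Hom(V,A)$ with the right $\cD$-module natural transformations $V\ot T\to T$.
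Restriction to the objects $X\bt\tu$ identifies these with $\Nat(V\ot-,\id_\cD)$.
By (L2) we get $A\cong E$ as algebras, acting on $X\ot X'$ by $\pi^E_X\ot1$.

By Lemma~\ref{end}, the modules that lie in $\cC$ and on which $E$ acts through
$gL$ correspond to the summand $\cD_g\bt\cD_{g^{-1}}$. By (L1), $R$ is an
equivalence from left $gL$-modules in $\cC$ to $\cM_g$.
\end{proof}

\begin{prop}\label{mult}
Let $X\in\cD_g$, $X'\in\cD_{g^{-1}}$, $Y\in\cD_h$ and $Y'\in\cD_{h^{-1}}$. Then
\[
 g\big(Q(Y,Y')\big)\ot_{gL}Q(X,X')\cong Q(X\ot Y,\,Y'\ot X')\quad\text{in }\cM_{gh}.
\]
\end{prop}

\begin{proof}
Put $W=Y\ot Y'$ and $P=gR(W)$. Since $R$ is an equivalence of $\cZ(\cC)$-module
categories, the left side is $R\big((P\ot_{gL}X)\ot X'\big)$. So it suffices to
show that $P\ot_{gL}X\cong X\ot W$, with $ghL$ acting on the target by
$\pi_{X\ot Y}\ot1$.

The object $P\ot_{gL}X$ is the coequalizer of the two maps
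$P\ot gL\ot X\rightrightarrows P\ot X$ given by the right action on $P$ and by
$\pi_X$. Apply $\sigma_{R(W)\ot L,X}$ to the source and $\sigma_{R(W),X}$ to the
target. By naturality and the first identity in \eqref{sigma}, we obtain the two
maps
\[
 X\ot R(W)\ot L\rightrightarrows X\ot R(W)
\]
given by the right action on $R(W)$ and by $\eps$. By (L1) their coequalizer is
$X\ot W$. The quotient map from $P\ot X$ is therefore
$q=(1\ot\eps_W)\sigma_{R(W),X}$.

Let $\lambda\colon hL\ot R(W)\to R(W)$ be the left action. By definition it
satisfies $\eps_W\lambda=(\pi_Y\ot1)(1\ot\eps_W)$. Naturality and \eqref{sigma} now
give
\begin{align*}
 q\,(g(\lambda)\ot1_X)
 &=(1_X\ot\eps_W\lambda)\,\sigma_{hL\ot R(W),X}\\
 &=(1_X\ot\pi_Y\ot1_{Y'})(\sigma_{hL,X}\ot1_W)(1_{ghL}\ot q)\\
 &=(\pi_{X\ot Y}\ot1_{Y'})(1_{ghL}\ot q).
\end{align*}
This is the required action of $ghL$.
\end{proof}

\subsection{The fusion rules}

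\begin{thm}\label{main}
Let $\cD$ be a $G$-extension of a finite tensor category $\cC$.
\begin{enumerate}
\item The largest semisimple quotient of the free bimodule $gL\ot L\in\cM_g$ is
multiplicity free. Its simple summands are the objects $Q_X:=Q(X,X^*)$, one for
each $X\in\Irr(\cD_g)$.
\item For $X\in\Irr(\cD_g)$, $Y\in\Irr(\cD_h)$ and $Z\in\Irr(\cD_{gh})$,
\[
 \big(N_{XY}^Z\big)^2=\big[\,g(Q_Y)\ot_{gL}Q_X:Q_Z\,\big].
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{equiv}, the simple objects of $\cM_g$ are the pairwise
nonisomorphic objects $Q(X,X')$ with $X$ and $X'$ simple. We have
\[
 \Hom_{\cM_g}\big(gL\ot L,Q(X,X')\big)\cong\Hom_{\cZ(\cC)}\big(\tu,R(X\ot X')\big)
 \cong\Hom_\cC(\tu,X\ot X')\cong\Hom_\cD(X^*,X').
\]
This space has dimension one if $X'\cong X^*$ and is zero otherwise, which proves
(1).

By Proposition~\ref{mult}, $g(Q_Y)\ot_{gL}Q_X\cong Q(X\ot Y,(X\ot Y)^*)$. By
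Proposition~\ref{equiv}, the multiplicity of $Q_Z$ in this object is
$[X\ot Y:Z]\,[(X\ot Y)^*:Z^*]$. Duality is an exact anti-equivalence, so both
factors equal $N_{XY}^Z$.
\end{proof}

For fusion categories the bimodules can be eliminated from the statement. Write
$\mu$ for the multiplication of any translate of $L$, and put
\[
 V_g=\Hom_{\cZ(\cC)}(\tu,\,gL\ot L),\qquad
 V_{g,h}=\Hom_{\cZ(\cC)}(\tu,\,ghL\ot gL\ot L).
\]
For $a,b\in V_g$ define
\begin{equation}\label{conv}
 \hat a=(\mu\ot\mu)(1\ot a\ot1)\in\End(gL\ot L),\qquad a*b=\hat a\circ b.
\end{equation}
When $\cC$ is spherical over $\mathbb C$, the Frobenius structure of $L$ identifies
$V_g$ with $\Hom(L,gL)$, and $*$ becomes the convolution product of \cite{BJ}.

\begin{cor}\label{rank}
Let $\cD$ be a $G$-extension of a fusion category $\cC$. Then $(V_g,*)$ is a
product of copies of $\kk$, with one minimal idempotent $e_X$ for each
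$X\in\Irr(\cD_g)$. For simple $X\in\cD_g$, $Y\in\cD_h$ and $Z\in\cD_{gh}$, the
formula
\begin{equation}\label{Pi}
 \Pi_{XY}^Z(t)=\big(g(\hat e_Y)\ot1\big)\,(1\ot\hat e_X)\,(\mu\ot1\ot\mu)\,
 (1\ot t\ot1)\,e_Z
\end{equation}
defines an idempotent operator on $V_{g,h}$, and
\[
 N_{XY}^Z=\sqrt{\rank\Pi_{XY}^Z}.
\]
\end{cor}

\begin{proof}
Each $\cD_g$ is an exact module category over $\cC$, hence is semisimple. So
$\cM_g$ is semisimple by Proposition~\ref{equiv}, and Theorem~\ref{main} gives
$gL\ot L\cong\bigoplus_XQ_X$. The map $a\mapsto\hat a$ is an algebra isomorphism
$V_g\to\End_{\cM_g}(gL\ot L)$. This proves the first assertion, with $\hat e_X$ the
projection onto $Q_X$.

Multiplying the two middle factors identifies $g(hL\ot L)\ot_{gL}(gL\ot L)$ with
$ghL\ot gL\ot L$. Under this identification,
$p=(g(\hat e_Y)\ot1)(1\ot\hat e_X)$ is the projection onto $g(Q_Y)\ot_{gL}Q_X$.
Next, $t\mapsto(\mu\ot1\ot\mu)(1\ot t\ot1)$ is an isomorphism
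\[
 V_{g,h}\cong\Hom_{\cM_{gh}}(ghL\ot L,\;ghL\ot gL\ot L).
\]
It carries $\Pi_{XY}^Z$ to the operator $f\mapsto p\circ f\circ\hat e_Z$. This
operator is idempotent, and its image is
$\Hom_{\cM_{gh}}(Q_Z,\,g(Q_Y)\ot_{gL}Q_X)$. By Theorem~\ref{main} the image has
dimension $(N_{XY}^Z)^2$.
\end{proof}

\begin{rem}
The corollary includes fusion categories of global dimension zero in positive
characteristic. In that case $\cZ(\cC)$ is not semisimple, but the categories
$\cM_g$ still are. In characteristic zero the rank may be replaced by the trace.
\end{rem}

\medskip
\noindent\textbf{Algorithm for an extension of a fusion category.}
\begin{enumerate}
\item Choose bases of the spaces $V_g$ and $V_{g,h}$.
\item Find the minimal idempotents of the product \eqref{conv} on $V_g$. They label
the simple objects of $\cD_g$.
\item Write down the matrices of the operators \eqref{Pi}.
\item Take the square roots of their ranks.
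\end{enumerate}

\subsection{Example: transversal Lagrangian subgroups}

Suppose that $\kk=\mathbb C$ and $\cZ(\cC)$ is pointed. Then $L$ is supported on a
Lagrangian subgroup, which we also call $L$. Assume that $L$, $gL$ and $ghL$
intersect trivially in pairs. Then $V_g$, $V_h$ and $V_{gh}$ are one-dimensional, so
the three components have unique simple objects $X$, $Y$ and $Z$, and
$\Pi_{XY}^Z$ is the identity. Every element of $ghL$ is uniquely a product of an
element of $gL$ and an element of $L$, so $\dim V_{g,h}=|L|$. Hence
$N_{XY}^Z=\sqrt{|L|}$, in agreement with \cite[Theorem 3.7]{BJ}.

\section{Permutation extensions of modular categories}\label{sec:perm}

From now on $\operatorname{char}\kk=0$ and $\cB$ is modular, not necessarily
semisimple. Let $G\to S_n$ be any homomorphism from a finite group, and let $G$ act
on $\cC=\cB^{\bt n}$ by permuting the factors. We say that an object lies \emph{in
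slot $i$} if it belongs to the $i$-th copy of $\cB$. Thus $g$ moves slot $i$ to slot
$g(i)$. A \emph{permutation extension} is a $G$-crossed braided extension $\cD$ of
$\cC$ that induces this action. We fix one.

For a finite set $I$ write $\cB^I$ for the corresponding Deligne power. A map
$f\colon I\to J$ gives a tensor functor $f_*\colon\cB^I\to\cB^J$, which multiplies
the factors in each fiber. Because $\cB$ is braided, the order of multiplication is
irrelevant up to natural isomorphism, and $(f'f)_*\cong f'_*f_*$ as functors.

Let $K=\int^{X}X^*\bt X\in\cB\bt\cB$. This is the value at $\tu$ of the right
adjoint of the tensor product $\cB\bt\cB\to\cB$. Its image under the tensor product
is Lyubashenko's coend
\[
 \FF=\int^XX^*\ot X\in\cB.
\]
For $i,j\in I$, let $K_{ij}\in\cB^I$ be the image of $K$ under the functor induced
by $1\mapsto i$, $2\mapsto j$. Then $f_*K_{ij}\cong K_{f(i)f(j)}$, and $K_{ii}$ is
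$\FF$ in slot $i$. If $f$ is the quotient map that identifies two distinct points
$i$ and $j$, then adjunction and rigidity give
\begin{equation}\label{contract}
 \Hom(U,V\ot K_{ij})\cong\Hom(f_*U,f_*V),
\end{equation}
naturally in $U$ and $V$.

\subsection{Bare defects}

For $V\in\cC$ and $X\in\cD_g$ define the monodromy
\[
 m_{V,X}=c_{X,V}c_{V,X}\colon V\ot X\to g(V)\ot X.
\]
The hexagon identities give, for $Y\in\cD_h$,
\begin{equation}\label{mXY}
 m_{V,X\ot Y}=(c_{X,h(V)}\ot1)(1\ot m_{V,Y})(c_{V,X}\ot1).
\end{equation}
Suppose $V$ lies in a slot whose $g$-cycle has length $\ell$. Composing $\ell$
successive monodromies gives an automorphism $m^\ell_{V,X}$ of $V\ot X$. Put
\[
 s_{V,X}=m^\ell_{V,X}\,(\theta_V^{\ell-1}\ot1).
\]

\begin{defn}
An object $X\in\cD_g$ is \emph{bare} if $s_{V,X}=\id$ for every $V$ that lies in a
single slot.
\end{defn}

Since $s_{g(V),X}$ is conjugate to $s_{V,X}$ by $m_{V,X}$, it is enough to test one
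slot in each cycle. Let $\cyc(g)$ be the set of cycles of $g$, including the fixed
points, and let $p_g\colon\{1,\dots,n\}\to\cyc(g)$ be the projection. Choose one
point in each cycle, and use these slots to regard $\cB^{\cyc(g)}$ as a subcategory
of $\cC$.

\begin{lem}\label{sid}
Let $X\in\cD_g$, and let $V$ lie in one of the chosen slots.
\begin{enumerate}
\item For $W\in\cB^{\cyc(g)}$ we have
$s_{V,W\ot X}=(c_{W,V}\ot1)(1\ot s_{V,X})(c_{V,W}\ot1)$.
\item For $W$ in the same slot as $V$ we have
\[
 s_{V\ot W,X}=(c_{V,W}^{-1}\ot1)(1_W\ot s_{V,X})(c_{V,W}\ot1)(1_V\ot s_{W,X}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), compose $\ell$ instances of \eqref{mXY}. Between consecutive instances
there appears the double braiding of $W$ with $g^k(V)$, where $0<k<\ell$. It is
trivial because $g^k(V)$ lies in a slot that was not chosen.

For (2), the hexagon identities and naturality of $c_{W,-}$ give, for any
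$V,W\in\cC$,
\begin{align*}
 m_{V\ot W,X}&=(1\ot c_{X,W})(m_{V,X}\ot1)(1\ot c_{W,X})\\
 &=(1\ot m_{W,X})(c_{W,g(V)}\ot1)(1\ot m_{V,X})(c_{W,V}^{-1}\ot1)\\
 &=(1\ot m_{W,X})\,m_{V,W\ot X}\,\big((c_{W,V}c_{V,W})^{-1}\ot1\big).
\end{align*}
So $u_{V,X}:=m_{V,X}(\theta_V\ot1)$ satisfies
$u_{V\ot W,X}=(1\ot u_{W,X})\,u_{V,W\ot X}$. In other words, $u_{V\ot W}$ is the
horizontal composite of the natural transformations $u_V$ and $u_W$. By the
interchange law the same holds for the $\ell$-fold composite $s_{V,X}(\theta_V\ot1)$.
Removing the twists gives
\[
 s_{V\ot W,X}=\big((c_{W,V}c_{V,W})^{-1}\ot1\big)\,s_{V,W\ot X}\,(1\ot s_{W,X}),
\]
and (1) turns this into (2).
\end{proof}

\begin{prop}\label{bare}
Up to isomorphism, $\cD_g$ has a unique simple bare object $\beta_g$, and every bare
object of $\cD_g$ is a multiple of it. The functor
\[
 \cB^{\cyc(g)}\to\cD_g,\qquad X\mapsto[g,X]:=X\ot\beta_g
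\]
is an equivalence. For $V\in\cC$ there is a natural isomorphism
$V\ot\beta_g\cong[g,(p_g)_*V]$.
\end{prop}

\begin{proof}
\emph{Existence.} Fix a chosen slot and a nonzero $Y\in\cD_g$. Regard $\cD_g$ as a
$\cB$-module category through this slot. The internal Hom
$\Phi=\underline{\Hom}(Y,-)\colon\cD_g\to\cB$ is a module functor, and
$\Phi(Y)\neq0$. For $X\in\cD_g$ put $H=\Phi(X)$ and
$s_V=\Phi(s_{V,X})\in\End(V\ot H)$. Lemma~\ref{sid}(2) and naturality of $c_{-,W}$
give
\[
 s_{V\ot W}=(1\ot c_{H,W})(s_V\ot1)(1\ot c_{H,W}^{-1})(1\ot s_W).
\]
This says that $s_V^{-1}c_{H,V}$ is a half-braiding on $H$. So $\Phi$ lifts to
$\cZ(\cB)$, and Lemma~\ref{sid}(1) says that $\Phi(U\ot X)\cong U^-\ot\Phi(X)$ there.

By nondegeneracy $\Phi(Y)$ has a simple subobject of the form $U^-\ot W^+$. Hence
there is a nonzero morphism $f\colon W^+\to\Phi(Y')$ in $\cZ(\cB)$, where
$Y'={}^*U\ot Y$. Its compatibility with the half-braidings reads
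$\Phi(s_{V,Y'})(1\ot f)=1\ot f$. The adjoint morphism $\tilde f\colon W\ot Y\to Y'$
is then nonzero and satisfies $s_{V,Y'}(1\ot\tilde f)=1\ot\tilde f$. Its image is a
nonzero subobject of $Y'$ on which $s$ is trivial for the fixed slot.

Triviality of $s$ for another chosen slot passes from $Y$ to $Y'$ by
Lemma~\ref{sid}(1), and it passes to subobjects. Treating the chosen slots one after
another, we obtain a nonzero bare object. Let $\beta$ be a simple subobject of it.

\emph{Full faithfulness.} Now let $H=\underline{\Hom}(\beta,\beta)$ be the internal
Hom in $\cB^{\cyc(g)}$, with evaluation $\ev\colon H\ot\beta\to\beta$. For $V$ in a
chosen slot, naturality and Lemma~\ref{sid}(1) give
\[
 1\ot\ev=s_{V,\beta}(1\ot\ev)=(1\ot\ev)s_{V,H\ot\beta}
 =(1\ot\ev)(c_{H,V}c_{V,H}\ot1).
\]
Since $V\ot H=\underline{\Hom}(\beta,V\ot\beta)$, it follows that
$c_{H,V}c_{V,H}=\id$. Every object of $\cB^{\cyc(g)}$ is a quotient of a sum of
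products of such objects $V$, so $H$ centralizes $\cB^{\cyc(g)}$. Thus $H$ is a
multiple of $\tu$. As $\Hom(\tu,H)=\End(\beta)=\kk$, the unit $\tu\to H$ is an
isomorphism. Therefore $X\mapsto X\ot\beta$ is fully faithful on $\cB^{\cyc(g)}$.

\emph{Essential surjectivity.} Iterated monodromies move each factor of
$V_1\bt\dots\bt V_n$ to the chosen slot of its cycle. This gives an isomorphism
$V\ot\beta\cong(p_g)_*V\ot\beta$ that is natural in each $V_i$, so it extends to all
$V\in\cC$. Any $Y\in\cD_g$ is a quotient of $(Y\ot\beta^*)\ot\beta$, and hence of an
object in the image of our functor. The same applies to the kernel of this quotient
map. So $Y$ is the cokernel of a morphism between objects in the image. The functor
is exact and fully faithful, so $Y$ lies in the image.

\emph{Uniqueness.} By Lemma~\ref{sid}(1), $X\ot\beta$ is bare if and only if $X$
centralizes $\cB^{\cyc(g)}$, that is, if and only if $X$ is a multiple of $\tu$.
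\end{proof}

\begin{lem}\label{products}
Let $g,t\in G$.
\begin{enumerate}
\item $\beta_g^*\cong\beta_{g^{-1}}$.
\item If $t$ acts trivially, or as a transposition $(ij)$ with $i,j$ in different
cycles of $g$, then $\beta_g\ot\beta_t\cong\beta_{gt}$.
\item If $t$ acts as $(ij)$ with $i,j$ in the same cycle of $g$, then
$\beta_g\ot\beta_t\cong K_{ij}\ot\beta_{gt}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X=\beta_g$. As in a braided category, the hexagon identities and naturality
give $(c_{V,X})^*=c_{V^*,X^*}$ and $(c_{X,V})^*=c_{X^*,g(V)^*}$. Hence
\[
 (m_{V,X})^*=c_{V^*,X^*}\;m_{g(V)^*,X^*}\;c_{g(V)^*,X^*}^{-1}.
\]
Composing around a cycle gives
$(m^\ell_{V,X})^*=c_{V^*,X^*}\,m^\ell_{V^*,X^*}\,c_{V^*,X^*}^{-1}$. Since
$m^\ell_{V,X}=\theta_V^{1-\ell}\ot1$ and $\theta_V^*=\theta_{V^*}$, the simple object
$X^*$ is bare.

(2) Put $X=\beta_g$ and $Y=\beta_t$. By \eqref{mXY} we have
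$m_{V,X\ot Y}=a_{t(V)}\,b_V$, where
\[
 a_V=m_{V,X}\ot1_Y,\qquad
 b_V=(c_{t(V),X}^{-1}\ot1)(1\ot m_{V,Y})(c_{V,X}\ot1).
\]
Both maps are natural in $V$, so they commute with the twist of $V$. Because $Y$ is
bare, $b$ is the identity on every slot fixed by $t$, and the composite of $b$ from
slot $i$ to slot $j$ and back is $\theta^{-1}$. Because $X$ is bare, the composite of
$a$ around a $g$-cycle of length $\ell$ is $\theta^{1-\ell}$. This gives the bare
condition for $X\ot Y$ on every cycle of $g$ that $t$ fixes pointwise.

If $t$ acts as $(ij)$, let $\ell_i$ and $\ell_j$ be the lengths of the $g$-cycles
through $i$ and $j$. They merge into one cycle of $gt$. Starting at $i$, the
monodromy around this cycle consists of $b$ from $i$ to $j$, then $a$ around the
cycle of $j$, then $b$ from $j$ to $i$, and then $a$ around the cycle of $i$. It
equals
\[
 \theta^{1-\ell_i}\,\theta^{1-\ell_j}\,\theta^{-1}=\theta^{1-(\ell_i+\ell_j)}.
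\]
So $X\ot Y$ is bare, and hence is a multiple of $\beta_{gt}$.

To find the multiplicity, note that Proposition~\ref{bare} gives
\[
 \Hom(V,\beta_t\ot\beta_t^*)\cong\Hom(V\ot\beta_t,\beta_t)\cong\Hom((p_t)_*V,\tu)
\]
naturally in $V\in\cC$. Thus $\beta_t$ is invertible if $t$ acts trivially, and then
$X\ot Y$ is simple. If $t$ acts as $(ij)$, then \eqref{contract} gives
\begin{equation}\label{bb}
 \beta_t\ot\beta_t^*\cong K_{ij}.
\end{equation}
Using $\beta_g\ot K_{ij}\cong K_{ij}\ot\beta_g$, we obtain
\[
 \End(X\ot Y)\cong\Hom(\beta_g,K_{ij}\ot\beta_g)
 \cong\Hom(\tu,K_{p_g(i)p_g(j)})\cong\kk,
\]
where the last step is \eqref{contract} with $p_g(i)\ne p_g(j)$. So the multiplicity
is one.

(3) Here $i$ and $j$ lie in different cycles of $gt$, so (2) gives
$\beta_g\cong\beta_{gt}\ot\beta_{t^{-1}}$. By (1) and \eqref{bb},
$\beta_{t^{-1}}\ot\beta_t\cong K_{ij}$. Finally
$\beta_{gt}\ot K_{ij}\cong K_{ij}\ot\beta_{gt}$.
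\end{proof}

\subsection{The fusion rules}

Let $g,h\in G$, and let $\mathcal O$ be the set of orbits of $\langle g,h\rangle$ on
$\{1,\dots,n\}$. For $O\in\mathcal O$, let $c_O(g)$ be the number of cycles of $g$
contained in $O$, and put
\[
 \gamma_O=1+\frac{|O|-c_O(g)-c_O(h)-c_O(gh)}{2}.
\]
By the Riemann--Hurwitz formula, this is the genus of the component indexed by $O$
of the branched cover of the sphere with monodromies $g$, $h$ and $(gh)^{-1}$. We
write $q$ for each of the natural maps from $\cyc(g)$, $\cyc(h)$ and $\cyc(gh)$ to
$\mathcal O$.

\begin{thm}\label{perm}
Let $\cD$ be a permutation extension of $\cB^{\bt n}$, where $\cB$ is modular. For
$X\in\cB^{\cyc(g)}$, $Y\in\cB^{\cyc(h)}$ and $Z\in\cB^{\cyc(gh)}$ there is an
isomorphism, natural in $Z$,
\[
 \Hom_\cD\big([gh,Z],\,[g,X]\ot[h,Y]\big)\cong
 \Hom_{\cB^{\mathcal O}}\Big(q_*Z,\;q_*X\ot q_*Y\ot
 \mathop{\bt}_{O\in\mathcal O}\FF^{\ot\gamma_O}\Big).
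\]
In particular, let $X=\bt_aX_a$, $Y=\bt_bY_b$ and $Z=\bt_cZ_c$ be simple, with
factors indexed by cycles, and let $P(Z_c)$ be the projective cover of $Z_c$. Then
\[
 N_{[g,X],[h,Y]}^{[gh,Z]}=\prod_{O\in\mathcal O}\dim\Hom_\cB\Big(
 \bigotimes_{c\subseteq O}P(Z_c),\;
 \bigotimes_{a\subseteq O}X_a\ot\bigotimes_{b\subseteq O}Y_b\ot\FF^{\ot\gamma_O}\Big).
\]
\end{thm}

\begin{proof}
We first reduce to the case where $G\to S_n$ is onto, by the standard device of
killing an obstruction on a finite cover. The class $o_4\in H^4(S_n,\kk^\times)$ of
the permutation action is annihilated by $n!$, so it comes from a class with
coefficients in the $n!$-th roots of unity. Write $S_n$ as a quotient of a free
profinite group. Such a group has cohomological dimension at most one, and its
cohomology is the direct limit of that of its finite quotients
\cite[Chapter I]{Ser}. So $o_4$ pulls back to zero along some surjection
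$\Gamma\to S_n$ with $\Gamma$ finite.

By Theorem~\ref{class} there is a permutation extension $\cD'$ graded by $\Gamma$.
Pull back $\cD$ and $\cD'$ to $G\times_{S_n}\Gamma$, which maps onto $G$. By the same
theorem the pullbacks are equivalent up to a twist by a normalized $3$-cocycle. This
preserves tensor products and monodromies, and hence bare objects. So it is enough
to treat $\cD'$, and we assume that $G\to S_n$ is onto.

Write $h=t_1\cdots t_r\kappa$, where $\kappa$ acts trivially and each $t_k$ acts as a
transposition joining two cycles of $t_1\cdots t_{k-1}$. The orbits of
$\langle t_1,\dots,t_r\rangle$ are the cycles of $h$, and exactly $|O|-c_O(h)$ of the
transpositions are supported in $O$. Since $\beta_1=\tu$, Lemma~\ref{products}(2)
gives
\[
 \beta_h\cong\beta_{t_1}\ot\dots\ot\beta_{t_r}\ot\beta_\kappa.
\]
Put $g_k=gt_1\cdots t_k$. The passage from $g_{k-1}$ to $g_k$ either joins two cycles
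or splits one. At each splitting step, record the pair $(i,j)$ transposed by $t_k$,
and let $\mathcal E$ be the resulting list. Repeated use of Lemma~\ref{products}
gives
\[
 \beta_g\ot\beta_h\cong\Big(\bigotimes_{(i,j)\in\mathcal E}K_{ij}\Big)\ot\beta_{gh}.
\]
Regard $X$ and $Y$ as objects of $\cC$ through the chosen slots, and put $p=p_{gh}$.
Since $\beta_g\ot Y\cong Y\ot\beta_g$, Proposition~\ref{bare} yields
\begin{equation}\label{graph}
 [g,X]\ot[h,Y]\cong
 \Big[gh,\;p_*X\ot p_*Y\ot\bigotimes_{(i,j)\in\mathcal E}K_{p(i)p(j)}\Big].
\end{equation}

Consider the graph with vertex set $\cyc(gh)$ and one edge from $p(i)$ to $p(j)$ for
each $(i,j)\in\mathcal E$. We claim that its components are indexed by $\mathcal O$.
Indeed, the cycles of $g_k$ and the pairs recorded up to step $k$ generate the
partition into orbits of $\langle g,t_1,\dots,t_k\rangle$. This follows by induction
on $k$. A joining step merges the blocks containing $i$ and $j$ on both sides. In a
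splitting step $i$ and $j$ already lie in one block, and the new pair reconnects the
two halves of the cycle. The case $k=r$ is the claim.

Let $x_O$ and $y_O$ be the numbers of splitting and joining steps in $O$. Then
\[
 x_O+y_O=|O|-c_O(h),\qquad x_O-y_O=c_O(gh)-c_O(g).
\]
The component indexed by $O$ has $c_O(gh)$ vertices and $x_O$ edges. So the number
of its edges outside a spanning tree is $x_O-c_O(gh)+1=\gamma_O$.

Now compute morphisms from $[gh,Z]$ to \eqref{graph} in $\cB^{\cyc(gh)}$. Apply
\eqref{contract} to the edges of a spanning forest, one at a time. The composite of
these contractions is $q$. Each remaining edge becomes a loop, and so contributes one
factor $\FF$. This proves the first formula. The second follows by replacing $Z$ with
its projective cover $\bt_cP(Z_c)$.
\end{proof}

By the Yoneda lemma, the first formula determines $[g,X]\ot[h,Y]$ up to isomorphism.
If $\cB$ is semisimple, then $\FF=\bigoplus_{X\in\Irr(\cB)}X^*\ot X$, and the factors
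in the second formula are Verlinde numbers of genus $\gamma_O$. For
$G=\mathbb Z/n\mathbb Z$ we obtain the formula of \cite[Theorem 4.5]{BJ} without
assuming that the extension is spherical.

\subsection{Example: cyclic permutations}

Let $G$ be generated by an $n$-cycle $g$. A permutation extension exists for every
modular $\cB$, because $H^4(G,\kk^\times)=0$. If $n$ is odd, then $g^2$ is again an
$n$-cycle, and Theorem~\ref{perm} gives
\[
 [g,X]\ot[g,Y]\cong\big[g^2,\;X\ot Y\ot\FF^{\ot(n-1)/2}\big].
\]
For instance, let $\cB$ be the category of modules over a factorizable ribbon Hopf
algebra, such as a small quantum group, and let $n=3$. Then $\beta_g\ot\beta_g$ is
the coadjoint representation, placed in degree $g^2$.

As a check in the semisimple case, let $\cB$ be the Fibonacci category and $n=4$.
Then $\FF=2\cdot\tu\oplus\tau$, and the pair $(g,g)$ has a single orbit, of genus
one. The multiplicities of $\tu\bt\tu$, $\tu\bt\tau$, $\tau\bt\tu$ and $\tau\bt\tau$
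in $\beta_g\ot\beta_g$ are $2,1,1,3$, as in the appendix of \cite{BJ}.

\begin{rem}
Theorem~\ref{perm} describes every permutation extension that exists. For semisimple
$\cB$ the class $o_4$ always vanishes \cite{GJ}. We have not proved this for
nonsemisimple $\cB$ and general $G$. The proof above shows only that an extension
exists after $G$ is replaced by a finite cover.
\end{rem}

\begin{thebibliography}{BBCW}

\bibitem[AD]{AD} P.~Arote and T.~Deshpande, \emph{On $G$-crossed Frobenius
$\star$-algebras and fusion rings associated with braided $G$-actions},
arXiv:2009.07831.

\bibitem[BBCW]{BBCW} M.~Barkeshli, P.~Bonderson, M.~Cheng and Z.~Wang,
\emph{Symmetry fractionalization, defects, and gauging of topological phases},
arXiv:1410.4540.

\bibitem[BFRS]{BFRS} T.~Barmeier, J.~Fuchs, I.~Runkel and C.~Schweigert,
\emph{Module categories for permutation modular invariants}, Int. Math. Res. Not.
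(2010), 3067--3100.

\bibitem[BJ]{BJ} M.~Bischoff and C.~Jones, \emph{Computing fusion rules for
spherical $G$-extensions of fusion categories}, arXiv:1909.02816.

\bibitem[BJSS]{BJSS} A.~Brochier, D.~Jordan, P.~Safronov and N.~Snyder,
\emph{Invertible braided tensor categories}, Algebr. Geom. Topol. 21 (2021).

\bibitem[BM]{BM} N.~Bortolussi and M.~Mombelli, \emph{The adjoint algebra for
2-categories}, arXiv:2005.05271.

\bibitem[BN]{BN} A.~Brugui\`eres and S.~Natale, \emph{Exact sequences of tensor
categories}, Int. Math. Res. Not. (2011), 5644--5705.

\bibitem[BS]{BS} T.~Barmeier and C.~Schweigert, \emph{A geometric construction for
permutation equivariant categories from modular functors}, Transform. Groups 16
(2011), 287--337.

\bibitem[CJN+]{CJN+} A.~Czenky, D.~Jaklitsch, D.~Nikshych, J.~Plavnik, D.~Reutter,
S.~Sanford and H.~Yadav, \emph{Pivotal Brauer--Picard groupoids and graded
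extensions}, arXiv:2511.04482.

\bibitem[Del]{Del} C.~Delaney, \emph{Fusion rules for permutation extensions of
modular tensor categories}, arXiv:1909.03003.

\bibitem[DM]{DM} T.~Deshpande and S.~Mukhopadhyay, \emph{Crossed modular categories
and the Verlinde formula for twisted conformal blocks}, arXiv:1909.10799.

\bibitem[DN13]{DN13} A.~Davydov and D.~Nikshych, \emph{The Picard crossed module of
a braided tensor category}, Algebra Number Theory 7 (2013), 1365--1403.

\bibitem[DN21]{DN21} A.~Davydov and D.~Nikshych, \emph{Braided Picard groups and
graded extensions of braided tensor categories}, Selecta Math. 27 (2021),
arXiv:2006.08022.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor
categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO10} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories
and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

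\bibitem[GJ]{GJ} T.~Gannon and C.~Jones, \emph{Vanishing of categorical obstructions
for permutation orbifolds}, Comm. Math. Phys. 369 (2019), 245--259.

\bibitem[GNN]{GNN} S.~Gelaki, D.~Naidu and D.~Nikshych, \emph{Centers of graded
fusion categories}, Algebra Number Theory 3 (2009), 959--990.

\bibitem[Gui]{Gui} B.~Gui, \emph{Genus-zero permutation-twisted conformal blocks for
tensor product vertex operator algebras: the tensor-factorizable case},
arXiv:2111.04662.

\bibitem[LR]{LR} E.~Li and Y.~Ruan, \emph{Property F and weak integrality of braided
fusion categories}, arXiv:2611.06505.

\bibitem[Lyu]{Lyu} V.~Lyubashenko, \emph{Squared Hopf algebras}, Mem. Amer. Math.
Soc. 142 (1999).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sh17]{Shi17} K.~Shimizu, \emph{The monoidal center and the character
algebra}, J. Pure Appl. Algebra 221 (2017), 2338--2371.

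\bibitem[Sh19]{Shi19} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite
tensor categories}, Adv. Math. 355 (2019), arXiv:1602.06534.

\bibitem[Sh20]{Shi20} K.~Shimizu, \emph{Further results on the structure of (co)ends
in finite abelian categories}, Appl. Categ. Structures 28 (2020).

\bibitem[SY]{SY} K.~Shimizu and H.~Yadav, \emph{Lagrangian algebras and
Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}
\end{document}
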